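\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[hmargin=28mm,top=21mm,bottom=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ee}{\mathsf e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title[Bounded holomorphic functions on domains in $\PP^n$]{Pseudoconvex domains in complex projective space without nonconstant bounded holomorphic functions}
\author{Claude}
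\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For every $n\ge6$ and $0<\alpha<1$, we construct a pseudoconvex domain in $\PP^n$ with $C^{2,\alpha}$ boundary on which every bounded holomorphic function is constant. The domain is hyperconvex, and it is strictly pseudoconvex at almost every boundary point.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subsetneq\PP^n$ be a pseudoconvex domain with $C^2$ boundary, and let
\[
 H^\infty(\Omega)=\{f\in\mathcal O(\Omega):\sup\nolimits_\Omega|f|<\infty\}.
\]
In several respects, function theory on $\Omega$ is known to resemble function theory on a bounded pseudoconvex domain in $\CC^n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Takeuchi \cite{Ta} proved that $\Omega$ is Stein. Ohsawa and Sibony \cite{OS1} proved that it is hyperconvex, that is, it has a bounded plurisubharmonic exhaustion function. Harrington \cite{Ha} extended their theorem to Lipschitz boundaries.
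\item The $\bar\partial$-equation is solvable in $L^2$ in all bidegrees $(p,q)$ with $q>0$, by Henkin and Iordan \cite{HI}. It is also solvable in the Sobolev spaces $W^s$ for small $s>0$, by Cao, Shaw and Wang \cite[Theorem~2]{CSW}. The square-integrable holomorphic $n$-forms separate points \cite[\S2]{Sh}.
\item If $\partial\Omega$ is smooth and has a strictly plurisubharmonic function in a neighborhood, Kohn's method \cite{Ko} gives solutions that are regular up to the boundary. Sibony \cite[Theorem~1.1]{Si} found such a function when $n\ge3$ and $H^{2n-2}_{\mathrm{dR}}(\Omega)\ne0$. Estimates of Kohn's type without an additional hypothesis are among the open problems of Shaw \cite{Sh}.
\end{enumerate}

Does $\Omega$ always carry a nonconstant bounded holomorphic function? It does if $\overline\Omega$ misses the zero set of a nonconstant homogeneous polynomial $P$, since one can divide any polynomial of the same degree by $P$. The estimates in (ii) are too weak to decide the general case. In a ruled surface, Adachi \cite{Ad2} exhibited a hyperconvex domain with real-analytic boundary and $H^\infty=\CC$. Its boundary is Levi-flat, which is impossible in $\PP^n$ for $n\ge3$ \cite{CS}. We show that the answer is nevertheless negative.

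\begin{theorem}\label{thm:main}
Let $n\ge6$ and $0<\alpha<1$. There is a pseudoconvex domain $\Omega\subsetneq\PP^n$ with $C^{2,\alpha}$ boundary such that
\[
 H^\infty(\Omega)=\CC .
\]
The boundary is strictly pseudoconvex outside a compact set of surface measure zero.
\end{theorem}

Our construction does not decide the question for boundaries of class $C^3$ or higher, or for $2\le n\le5$.

The boundary of $\Omega$ contains a compact set $\Lambda$ laminated by complex curves. Near $\Lambda$, the domain is modeled on
\[
 \Re w>y^{2-t}(\Im\zeta)^2+y^{8\nu-t}\,|\Im(v-s)|^8+y^t|w|^2,
 \qquad 2<8\nu<t<3,
\]
where $y$ is the Poisson kernel on the leaves. As for the worm domain of Diederich and Fornæss \cite{DF}, the normal coordinate $w$ is defined along the leaves only up to positive factors. The fractional powers make sense on a finite covering, whose sheets we separate by a Hölder section $s$. This is what limits the regularity of the boundary. Holonomy along loops in the leaves forces a bounded holomorphic function to have a constant limit at $\Lambda$, and a maximum principle shows that it equals this limit.

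The circle bundle from which we start was studied by Diederich and Ohsawa \cite{DO}, and it is the boundary of Adachi's example. Poincaré series on laminations were used by Ghys \cite{Gh}. For sections of finite transverse regularity on Levi-flat manifolds, see Ohsawa and Sibony \cite{OS2} and Adachi \cite{Ad1}.

\section{Preliminaries}

Fix $n$ and $\alpha$, and put $m=n-3$. Choose rational numbers $\nu,t,l$ with
\[
 \max(8/3,\,2+\alpha)<8\nu<t<3,\qquad l=\nu+\frac{t-8\nu}{n+1}.
\]
Choose a positive integer $r$ such that $\nu r$, $tr$, $lr$ are integers, $(l-\nu)r\ge3$, and $(3\nu-1)r\ge6$. We write line bundles additively and use the same symbol for a bundle and its pull-backs. The letters $c,C$ denote positive constants that may change from line to line. The Levi form of $u$ is $\cL u(V)=\sum u_{j\bar k}V_j\overline V_k$.

\subsection{A Levi-flat circle bundle}\label{sec:circle}

Let $\cC_0=\Gamma\backslash\mathbb H$ be a compact Riemann surface of genus at least two, where $\mathbb H$ is the upper half-plane. Let $H$ be a line bundle with $rH=K_{\cC_0}$. Put
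\[
 X_0=\Gamma\backslash\{(z,\zeta)\in\mathbb H\times\PP^1:z\ne\zeta\},
 \qquad M_0=\Gamma\backslash(\mathbb H\times\RR\PP^1)\subset X_0 .
\]
We obtain charts $(z,\zeta)$, with $\zeta=\xi+i\eta$ finite, by applying an element of $\mathrm{PSL}_2(\RR)$ to both variables. Thus two charts differ locally by some $\gamma\in\mathrm{PSL}_2(\RR)$. The compact hypersurface $M_0=\{\eta=0\}$ is foliated by the curves $\xi=\text{const}$. Every leaf is dense, since $\Gamma$ acts minimally on the circle.

The identity
\begin{equation}\label{eq:mob}
 (\gamma z-\gamma\zeta)^2=\gamma'(z)\gamma'(\zeta)(z-\zeta)^2
\end{equation}
shows that $dz\wedge d\zeta/(z-\zeta)^2$ trivializes $K_{X_0}$. It also shows that a change of chart divides the frame $dz/(z-\zeta)^2$ of $rH$ by $\gamma'(\zeta)$. Near $M_0$, let powers of $\gamma'(\zeta)$ denote the branches that are positive for real $\zeta$. The $r$th roots of this frame, identified by means of $\gamma'(\zeta)^{1/r}$, form an unramified covering of a neighborhood of $M_0$. Its group is the group of $r$th roots of unity. A tilde will indicate pull-back to this covering.

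On the covering, for $a\in\frac1r\mathbb Z$, the bundle $arH$ has fiber coordinates that a change of chart multiplies by $\gamma'(\zeta)^a$. On $M_0$, the Poisson kernel
\[
 y_0=\frac{\Im z}{|z-\xi|^2}
\]
is multiplied by $\gamma'(\xi)^{-1}$. It is harmonic and has no critical points along the leaves.

\begin{lemma}\label{lem:section}
There is a nowhere vanishing section $s$ of $(\nu rH)^{\oplus3}$ over $\widetilde M_0$ that is holomorphic along the leaves, is Hölder continuous with exponent $\nu$, and satisfies $s(\omega x)=\omega s(x)$ whenever $\omega^r=1$.
\end{lemma}
\begin{proof}
Sections of $\nu rH$ with this equivariance are sections over $M_0$ of $\nu rH$ twisted by a unitary flat line bundle. We first find one that is nonzero at a given point. Pass to the disc model, in which the point is $(0,\xi_0)\in\mathbb D\times\partial\mathbb D$. For a small arc $I$ about $\xi_0$, the twisted bundle has a frame $\mathbf f$ over $\mathbb D\times I$, the product of $(dz)^\nu$ and a flat unit frame.

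The stabilizer of $\xi_0$ in $\Gamma$ is trivial or is generated by a hyperbolic element. Hence there is a Blaschke product $B$ with $B(0)\ne0$ that vanishes at all other points of the orbit of $0$ under this stabilizer. Take $\chi\in C_c^\infty(I)$ with $0\le\chi\le1=\chi(\xi_0)$, and consider
\[
 \sigma=\sum_{\gamma\in\Gamma}\gamma^*\bigl(B(z)\chi(\xi)(z-\xi)^2\,\mathbf f\bigr).
\]
By \eqref{eq:mob}, the term indexed by $\gamma$ has the coefficient
\[
 B(\gamma z)\,\chi(\gamma\xi)\,\gamma'(z)^{1+\nu}\gamma'(\xi)(z-\xi)^2,
\]
up to a locally constant factor of modulus one. Put $a=\gamma^{-1}(0)$. Locally uniformly in $z$, this coefficient is $O((1-|a|)^{2+\nu}|\xi-a|^{-2})$, and its $\xi$-derivative is $O((1-|a|)^{2+\nu}|\xi-a|^{-3})$. The points $a$ with $2^{-j-1}<1-|a|\le2^{-j}$ are $c2^{-j}$-separated. The sum of the corresponding terms is therefore $O(2^{-\nu j})$, with $\xi$-derivative $O(2^{(1-\nu)j})$. Thus $\sigma$ is $\nu$-Hölder and holomorphic in $z$. As the support of $\chi$ shrinks to $\xi_0$, dominated convergence gives $\sigma(0,\xi_0)\to B(0)\xi_0^2\,\mathbf f\ne0$.

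By compactness, finitely many such sections have no common zero. They define a map from $M_0$ to a projective space whose image is covered by $O(\delta^{-2-1/\nu})$ sets of diameter $\delta$. Since $2+1/\nu<6$, a generic linear subspace of codimension three misses the image. Its three equations give $s$.
\end{proof}

\subsection{A hypersurface with prescribed normal bundle}

We now specify $\cC_0$. Let $\EE$ be an elliptic curve with origin $o$, and identify $\EE/\{\pm1\}$ with $\PP^1$. On $\EE\times\PP^1$, put
\[
 H=\mathcal O(o)\boxtimes\mathcal O(1),\qquad G=\mathcal O\boxtimes\mathcal O(1),
 \qquad E_1=\nu rH,\qquad E_2=\nu rH-G .
\]
Let $\cC_0$ be a generic curve in $|rH+2G|$. By adjunction, $K_{\cC_0}=rH$. The preimage $\cC\subset\EE\times\EE$ of $\cC_0$ is a smooth connected branched double covering, whose ramification divisor has class $2G$.

The projection $X_0\to\cC_0$ is an affine bundle modeled on $K_{\cC_0}$, with fiber coordinate $dz/(z-\zeta)$. Choose disjoint divisors $D_i\in|3E_i-rH|$ on $\cC_0$, for $i=1,2$. Since $H^1(\cC_0,K_{\cC_0}+D_i)=0$, the affine bundle has a meromorphic section with poles bounded by $D_i$. Subtracting it from the fiber coordinate gives a holomorphic section $\sigma_i$ of $3E_i$ on $X_0$. This section is affine on each fiber, and it is nonconstant on the fibers over $\cC_0\setminus D_i$.

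The bundle $3E_i$ is very ample on $\cC_0$. Adding one of its sections therefore changes the leafwise $1$-jet of $\sigma_i$ at a given point arbitrarily. As $\dim_\RR M_0=3$, after a generic such addition each $\sigma_i$ has only simple zeros along the leaves of $M_0$. For the same reason, we may assume that the real curves $M_0\cap\{\sigma_i=0\}$ are disjoint from each other and from the circles over the branch points of $\cC\to\cC_0$.

Over a small neighborhood of $M_0$, define
\[
 X=\{(x,u_1,u_2):x\in\cC\times_{\cC_0}X_0,\ u_i\in E_i|_x,\ u_i^3=\sigma_i(x)\}.
\]
The branch curves are disjoint and transverse to the leaves. Hence $X$ is a smooth surface, and $X\to X_0$ is a branched covering of degree $18$ onto this neighborhood. The Hurwitz formula gives
\begin{equation}\label{eq:KX}
 K_X=2G+2E_1+2E_2=4\nu rH .
\end{equation}
The function $\zeta$ is still part of a coordinate system on $X$. From now on, $z$ denotes a complementary coordinate on $X$. Let $M=\{\eta=0\}\subset X$ be the preimage of $M_0$.

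Choose a real linear function $\ell$ on $\CC$ that is injective on the period lattice of $\EE$. Through the second projection $\cC\to\EE$, regard it as a multivalued harmonic function on $\cC$. Each chart will come with a branch of $\ell$.

\begin{lemma}\label{lem:weights}
There are multiples $y,\hat y$ of $y_0$ by smooth positive functions on $M$, and a number $\varepsilon>0$, with the following property. Put $h=y^te^{\varepsilon\ell}$ and $\hat h=\hat y^te^{\varepsilon\ell}$. Along the leaves, the functions
\[
 hy^{-2},\qquad hy^{-8\nu},\qquad h^{1/3},\qquad y^\nu,\qquad y^\nu h^{-1/12}
\]
are strictly superharmonic, and $\hat h^{1/2}$ and $\hat y^{4\nu}$ are strictly subharmonic.
\end{lemma}
\begin{proof}
Put $a=(\log y_0)_z$, so that $(\log y_0)_{z\bar z}=-|a|^2$. The function $a$ vanishes only on the ramification curves of $M\to M_0$, which are transverse to the leaves. Choose $\phi\in C^\infty(M)$ with $\phi_{z\bar z}>0$ on these curves. For $u=(y_0e^{\delta\phi})^k$, we have
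\[
 \frac{u_{z\bar z}}{ku}=-|a|^2+k|a+\delta\phi_z|^2+\delta\phi_{z\bar z}.
\]
For small $|\delta|$, this is negative if $0<k<1$ and $\delta<0$. It is positive if $k>1$ and $\delta>0$. Define $y$ and $\hat y$ by these two choices of $\delta$. The exponents $t-2$, $t-8\nu$, $t/3$, $\nu$, $\nu-t/12$ lie in $(0,1)$, while $t/2$ and $4\nu$ exceed $1$. This proves the inequalities for $\varepsilon=0$. They persist for small $\varepsilon$, since $M$ is compact and $d\ell$ is single-valued.
\end{proof}

\begin{lemma}\label{lem:loops}
There are $\lambda_1,\lambda_2\in(0,1)$, with $\log\lambda_1/\log\lambda_2$ irrational, such that the following holds for $i=1,2$. Every leaf of $\widetilde M$ contains a loop that projects to a null-homotopic loop in a leaf of $M_0$, and along which $h$ is multiplied by $\lambda_i$.
\end{lemma}
\begin{proof}
The double covering $\cC\to\cC_0$ is branched, so it is surjective on fundamental groups. Hence every class in the kernel of $H_1(\cC)\to H_1(\cC_0)$ is represented by a loop whose image is null-homotopic. This kernel contains $a-\iota_*a$ for every $a\in H_1(\cC)$, where $\iota$ is the covering involution. The second projection $\cC\to\EE$ is nonconstant, and $\iota$ acts on this factor as $-1$. Thus the kernel has an image of rank two in $H_1(\EE)$. We obtain two loops in $\cC$, null-homotopic in $\cC_0$, along which $\ell$ has rationally independent negative periods.

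Fix a leaf of $\widetilde M$, and move these loops off the countably many branch values of its projection to $\cC$. Each lift of either loop projects to a null-homotopic loop in a leaf of $M_0$. Lifting therefore permutes a subset of a fiber of $\widetilde M\to M_0$. This fiber has at most $18r$ points, so the $(18r)!$-th powers of the loops have closed lifts.
\end{proof}

Let $Y$ be the total space of $E_1^{\oplus m}$ over $X$, so that $\dim Y=n-1$. Identify $X$ with the zero section.

\begin{lemma}\label{lem:embed}
A neighborhood of $M$ in $Y$ embeds in $\PP^n$ as a locally closed complex hypersurface with normal bundle $trH+P$. Here $P$ is a flat line bundle whose flat frames have norm $e^{\varepsilon\ell}$ for a suitable metric.
\end{lemma}
\begin{proof}
Let $P_0$ be the flat line bundle on the second factor $\EE$ whose flat frames have norm $e^{\varepsilon\ell/(n+1)}$. Put $P=(n+1)P_0$ and $L=lrH+P_0$. By the Lefschetz embedding theorem, $L$, $L-E_1$ and $L-E_2$ are very ample on $\EE\times\EE$. Let $v_1,\dots,v_m$ be the tautological sections of $E_1$ on $Y$. The sections of $L$ in
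\[
 H^0(\cC,L),\qquad u_iH^0(\cC,L-E_i),\qquad v_jH^0(\cC,L-E_1)
\]
embed $Y$ in a projective space. Indeed, they embed the total space of $E_1\oplus E_2\oplus E_1^{\oplus m}$ over $\cC$, and $u_i^3$ is a fiber coordinate of $X_0$ away from $D_i$.

The projective tangent spaces of $Y$ at points of $M$ sweep out a set of real dimension at most $3+2(n-1)<2(n+1)$. The secant lines of $M$ sweep out a set of real dimension at most $8$. A generic linear projection to $\PP^n$ is therefore injective on $M$ and immersive on $Y$ along $M$. It embeds a neighborhood of $M$. By \eqref{eq:KX} and the definition of $l$, the normal bundle is
\[
 K_Y+(n+1)L=\bigl((4-m)\nu+(m+4)l\bigr)rH+P=trH+P.\qedhere
\]
\end{proof}

By \S\ref{sec:circle}, $\widetilde Y$ has charts $(z,\zeta,v)$ with $v\in\CC^m$, and the normal bundle has fiber coordinates $w$, which change by
\begin{equation}\label{eq:change}
 \zeta\mapsto\gamma(\zeta),\qquad v\mapsto\gamma'(\zeta)^\nu v,\qquad
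 w\mapsto\lambda\gamma'(\zeta)^tw\quad(\lambda>0\text{ constant}).
\end{equation}
On $\{\eta=0\}$, the quantities $y^\nu v$ and $hw$ do not depend on the chart.

\subsection{Two elementary estimates}

\begin{lemma}\label{lem:convex}
Let $p\ge2$, let $U$ be a pluriharmonic map to a real Euclidean space, and let $k$ be a smooth positive function. Then
\[
 \cL\Bigl(\frac{|U|^p}{k^{p-1}}\Bigr)(V)\ge
 \frac{p|U|^{p-2}}{k^{p-1}}\Bigl|\partial U(V)-U\frac{\partial k(V)}k\Bigr|^2
 -(p-1)\frac{|U|^p}{k^p}\,\cL k(V).
\]
\end{lemma}
\begin{proof}
The function equals $k\,\phi(U/k)$ with $\phi(x)=|x|^p$. Apply the chain rule and the inequality $\phi''(x)\ge p|x|^{p-2}\operatorname{Id}$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $u\le0$ be plurisubharmonic on the unit polydisc in $\CC^N$, and let $\theta\le1$. If $u\le-\theta$ at the real points, then $u(z)\le-\theta+C_N|z|$.
\end{lemma}
\begin{proof}
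We may assume that $\theta>0$. In a half-disc, the harmonic measure of the semicircle at $z$ is at most $C|z|$. Applying this in each variable gives $u(z)\le-\theta\prod_j\max(0,1-C|z_j|)$.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{The domain}

The real hypersurface $\{\eta=0\}\subset\widetilde Y$ is foliated by the complex manifolds $\xi=\text{const}$, with coordinates $(z,v)$. We write $V'$ for a $(1,0)$-vector tangent to them. On this hypersurface, put
\[
 \mu=1+y^{2\nu}|v|^2,\qquad k=\frac h{\mu y^2},\qquad \psi=\hat h\mu^2 .
\]
Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:strict}
 \cL k(V')\le-c|V'|^2,\qquad \cL\psi^{1/2}(V')\ge c|V'|^2,\qquad \cL\psi(V')\ge c|V'|^2
\end{equation}
at $v=0$, and hence near the zero section.

Pull the section $s$ of Lemma~\ref{lem:section} back to $\widetilde M$, and append $m-3$ zero components. Multiply it by a small positive constant, so that \eqref{eq:strict} and Lemma~\ref{lem:embed} apply along its graph. Let $\Lambda$ be the graph of $s$ over one connected component of $\widetilde M$. The equivariance and nonvanishing of $s$ show that $\widetilde Y\to Y$ is injective on $\Lambda$. We can therefore identify a neighborhood $S$ of $\Lambda$ in $\widetilde Y$ with a locally closed hypersurface of $\PP^n$. We shrink $S$ when necessary. Put
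\[
 Z=S\cap\{\eta=0\},\qquad \ee=y^\nu\Im(v-s)\colon Z\to\RR^m,\qquad \Sigma=\{\ee=0\}.
\]
Thus $\Lambda\subset\Sigma\subset Z$. Below, $\nabla$ denotes differentiation in all real coordinates of a chart of $Z$.

\begin{lemma}\label{lem:R}
There is a nonnegative function $R\in C^{2,\alpha}(Z)$ whose zero set $Q$ is a compact neighborhood of $\Lambda$ in $\Sigma$, with the following properties. Put $a=R/h$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R\le C|\ee|^8$ near $\Lambda$.
\item $\cL a(V')\ge ca|V'|^2$ near $Q$.
\item As the base point tends to $Q$, we have, uniformly in $V'$,
\[
 |\nabla a|=o(a^{1/2}),\qquad|\nabla^2a|=o(1),\qquad
 |\nabla^2a(V',\cdot)|=o\bigl(\cL a(V')^{1/2}\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Off $\Sigma$, put $\|V'\|=|V'|+|\partial\ee(V')|/|\ee|$. Apply Lemma~\ref{lem:convex} with $p=8$, with $U=\Im(v-s)$, and with the strictly superharmonic function $(hy^{-8\nu})^{1/7}$. Since $(z,v-s)$ are holomorphic coordinates for fixed $\xi$, we obtain
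\begin{equation}\label{eq:eight}
 \cL(|\ee|^8/h)(V')\ge c|\ee|^8\|V'\|^2 .
\end{equation}

We next smooth $\ee$ away from $\Sigma$. Choose $\kappa$ with $1/\nu<\kappa<8/(2+\alpha)$, so that $8/3<\kappa<4$. Mollify $s$ in $\xi$ at the scale $2^{-\kappa j}$ and patch by a partition of unity. This gives smooth sections $s_j$ with
\[
 s_j-s=O(2^{-\kappa\nu j}),\qquad \partial_\xi^is_j=O(2^{\kappa(i-\nu)j})\quad(i\ge1).
\]
By Cauchy's estimates for $s$, the same bounds hold after any fixed number of differentiations in $z,\bar z$. Put $\ee_j=y^\nu\Im(v-s_j)$. Take $\chi\in C_c^\infty(\RR^m)$ equal to $1$ on the unit ball, and for a large $j_0$ set
\[
 \tilde\ee=\ee_{j_0}+\sum_{j\ge j_0}\chi(2^j\ee_j)(\ee_{j+1}-\ee_j).
\]
Since $\kappa\nu>1$, the differences $2^j(\ee_j-\ee)$ are small. Hence $\tilde\ee=0$ on $\Sigma$. Near a point where $\ee$ is small and nonzero, the sum telescopes to one $\ee_j$ and a bounded number of further terms, all with $2^{-j}\asymp|\ee|$. For these indices, $\partial(2^j\ee_j)(V')=O(\|V'\|)$ and $\cL(2^j\ee_j)(V')=O(\|V'\|^2)$. The Leibniz rule gives
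\begin{gather*}
 |\tilde\ee-\ee|+\frac{|\partial(\tilde\ee-\ee)(V')|}{\|V'\|}
 +\frac{|\cL(\tilde\ee-\ee)(V')|}{\|V'\|^2}\le C|\ee|^{\kappa\nu},\\
 |\nabla^i\tilde\ee|\le C|\ee|^{1-\kappa i}\quad(i\le3),\qquad
 |\nabla^2\tilde\ee(V',\cdot)|\le C|\ee|^{1-\kappa}\|V'\|.
\end{gather*}
Put $a_1=|\tilde\ee|^8/h$. Together with \eqref{eq:eight}, these estimates show that, near $\Sigma$, we have $a_1\asymp|\ee|^8$ and
\[
 \cL a_1(V')\ge c|\ee|^8\|V'\|^2,\quad
 |\nabla^ia_1|\le C|\ee|^{8-\kappa i},\quad
 |\nabla^2a_1(V',\cdot)|\le C|\ee|^{8-\kappa}\|V'\| .
\]
As $\ee$ is $\nu$-Hölder and $(8-\kappa)\nu>1$, the function $a_1$ is of class $C^2$ and its $2$-jet vanishes on $\Sigma$. Since $\kappa<4$, it satisfies (ii) and (iii).

To estimate the Hölder norm, take points $x,x'$ at a small distance $\delta$. If $\delta\le|\ee(x)|^\kappa$, then $|\ee|\asymp|\ee(x)|$ on the segment between them, and we use the bound for $\nabla^3a_1$. Otherwise $|\ee|\le C\delta^{1/\kappa}$ at both points, and we use the bound for $\nabla^2a_1$. In both cases
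\[
 |\nabla^2a_1(x)-\nabla^2a_1(x')|\le C\delta^{8/\kappa-2}\le C\delta^\alpha .
\]

It remains to make the zero set compact. For a small $\delta>0$, consider
\[
 g_0=\hat y^{4\nu}|v-s|^4+A_0|\ee|^2-\delta .
\]
Use the coordinates $(z,v-s)$ at points of the compact set $\Sigma\cap\{g_0=0\}$. The first term is strictly subharmonic in $z$. The Levi form of $|\ee|^2$ is $\frac12y^{2\nu}|d(v-s)(V')|^2$. Thus $\cL g_0(V')\ge c|V'|^2$ near this set when $A_0$ is large. Replace $s$ by $s_j$ with $j$ large. We obtain a smooth function $g$ that is negative on $\Lambda$, such that $\Sigma\cap\{g\le0\}$ is compact and $\cL g(V')\ge c|V'|^2$ near $\Sigma\cap\{g=0\}$.

Put $a_2=\exp(-1/g)/h$ where $g>0$, and $a_2=0$ elsewhere. Near $\Sigma\cap\{g=0\}$, at points where $g>0$,
\[
 \frac{\cL a_2(V')}{a_2}\ge(cg^{-2}-C)|V'|^2+\bigl(\tfrac12g^{-4}-2g^{-3}\bigr)|\partial g(V')|^2\ge|V'|^2 .
\]
Each derivative of $a_2$ is $o(a_2^{1/2})$ as $g\to0$. Hence $a_2$ also satisfies (ii) and (iii), and we take $R=h(a_1+a_2)$.
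\end{proof}

Cover $Q$ by finitely many holomorphic charts $(z,\zeta,v,w)$ of $\PP^n$, each relatively compact in a larger such chart. We require that they extend the charts of $S$, that $S=\{w=0\}$, and that $dw$ induce the fiber coordinate of \eqref{eq:change}. Extend functions on $Z$ to a neighborhood in $\PP^n$ by composing with a fixed smooth retraction $\pi$ onto $Z$. Using a partition of unity $(\chi_i)$ for the charts, define near $Q$
\[
 W=\sum_i\chi_ih_iw_i,\qquad R_1=\sum_i\chi_i\mu y_i^2\eta_i^2,\qquad \Psi=\psi/h,
\]
and put
\[
 \rho=-\Re W+R_1+R+A\Psi|W|^2 .
\]
The function $\rho$ is of class $C^{2,\alpha}$. It vanishes on $Q$, and $d\rho\ne0$ there.

\begin{lemma}\label{lem:levi}
If $A$ is large, the Levi form of $\{\rho=0\}$ is nonnegative in a neighborhood of $Q$, and positive definite at the points of this neighborhood outside $Q$.
\end{lemma}
\begin{proof}
In a chart, consider the ideals $\cI=(\eta,w,\bar w)$ and $\cJ=(w,\bar w)$ of smooth functions. By \eqref{eq:change}, we have $W=hw(1+\theta)$ with $\theta\in\cI$, and $y_i\eta_i-y\eta\in(\eta^2)+\cJ$. Hence
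\[
 \rho/h=-\Re w+\eta^2/k+a\circ\pi+A\psi|w|^2+\mathcal E_1+\mathcal E_2,
\]
where $\mathcal E_1\in\cI\cJ$ is independent of $A$, and $\mathcal E_2\in\cI^3$.

Let $V$ be a complex tangent vector of $\{\rho=0\}$, with $(z,v)$-component $V'$. Put
\[
 \beta=|d\zeta(V)|+|dw(V)|+(|\eta|+|w|)|V|,\qquad T=\cL a(V')^{1/2},
\]
where $T$ is evaluated at the image of the base point under $\pi$. In this proof $c,C$ are independent of $A$, and $o(\cdot)$ refers to the base point tending to $Q$ with $A$ fixed. For $u\in\cI$, the derivatives of $u$ along $V$ and $\overline V$ are $O(\beta)$, and $\cL u(V)=O(\beta|V|)$. Since $|V|\le|V'|+\beta$, Lemma~\ref{lem:R} gives $|\nabla a||V|=o(\beta+T)$. The equation $\partial(\rho/h)(V)=0$ therefore implies
\begin{equation}\label{eq:dw}
 |dw(V)|=o(\beta+T).
\end{equation}

The components of $\pi$ differ from $(z,\xi,v)$ by elements of $\cI$. Thus $d\pi(V)=V'+O(\beta)$ and $\cL\pi(V)=O(\beta|V|)$. By the chain rule and Lemma~\ref{lem:R},
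\[
 \cL(a\circ\pi)(V)=T^2+o(\beta^2+T^2).
\]
From \eqref{eq:strict}, \eqref{eq:dw} and Lemma~\ref{lem:convex} with $p=2$, we obtain
\begin{align*}
 \cL(\eta^2/k)(V)&\ge c\bigl(|d\zeta(V)|^2+\eta^2|V|^2\bigr)-o(\beta^2),\\
 \cL(\psi|w|^2)(V)&\ge c|w|^2|V|^2-o(\beta^2+T^2),\\
 |\cL(\mathcal E_1+\mathcal E_2)(V)|&\le C\beta|w||V|+o(\beta^2+T^2).
\end{align*}
For large $A$, the positive terms absorb $C\beta|w||V|$. Close to $Q$, it follows that
\[
 \cL(\rho/h)(V)\ge c(\beta^2+T^2)\ge c\,(\eta^2+|w|^2+a\circ\pi)|V|^2 .
\]
The last factor in parentheses vanishes only on $Q$.
\end{proof}

\begin{lemma}\label{lem:close}
There is an open set in $\PP^n$ with $C^{2,\alpha}$ boundary that coincides with $\{\rho<0\}$ near $Q$ and is strictly pseudoconvex at all boundary points outside $Q$.
\end{lemma}
\begin{proof}
Work in a compact neighborhood of $Q$ where Lemma~\ref{lem:levi} applies. On $\{\rho\le0\}\setminus Q$ we have $\Re W>0$, so we can define
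\[
 \rho'=\Psi^{1/2}+A'R_1-\delta\Re W^{-1/2},\qquad \Omega_1=\{\rho<0,\ \rho'<0\}.
\]
Since $\rho'\to-\infty$ as $W\to0$, the set $\Omega_1$ coincides with $\{\rho<0\}$ near $Q$. On $\Omega_1$ we have $R_1+R\le|W|\le C\delta^2$. Thus $\overline\Omega_1$ shrinks to $Q$ as $\delta\to0$.

Near $\{\rho'=0,\ \rho\le0\}$, use the coordinate $u=\delta w^{-1/2}$ in place of $w$. For small $\delta$, it stays in a compact subset of $\{\Re u>0\}$ that is independent of $A'$. In the coordinates $(z,\zeta,v,u)$, the function $h^{1/2}\rho'$ converges in $C^2$, as $\delta\to0$, to
\[
 \bigl(\psi^{1/2}+A'h^{1/2}R_1\bigr)\big|_S-\Re u+\eta\,\Theta,
\]
where $\Theta$ is smooth and independent of $A'$. At $\eta=0$, a complex tangent vector of a level set of this function satisfies $|du(V)|\le C(|V'|+|d\zeta(V)|)$. By \eqref{eq:strict}, the Levi form on such a vector is at least
\[
 c|V'|^2+cA'|d\zeta(V)|^2-C|d\zeta(V)|\bigl(|V'|+|d\zeta(V)|\bigr).
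\]
Choose $A'$ large and then $\delta$ small. The hypersurface $\{\rho'=0\}$ is then smooth and strictly pseudoconvex where $\rho\le0$.

The corner set $\{\rho=\rho'=0\}$ is compact and disjoint from $Q$. For large $B$, the functions $e^{B\rho}-1$ and $e^{B\rho'}-1$ are strictly plurisubharmonic near this set. Replace their maximum by a regularized maximum with a small parameter. This changes $\Omega_1$ only near the corner set, where the new function is strictly plurisubharmonic. Finally, make $0$ a regular value by a $C^2$-small perturbation supported there: mollify, and then add a generic small multiple of a cutoff function.
\end{proof}

\subsection{Bounded holomorphic functions}

On $\Sigma$, put $d=y^\nu|v-s|$. For small $d_0,\tau_0>0$, let
\[
 \cT=\{x\in\Sigma:d(x)\le d_0\}\times(0,\tau_0].
\]
If $(x,\tau)\in\cT$ and $x$ lies in the $i$th chart, let $P_i(x,\tau)$ be the point with the same coordinates $(z,\zeta,v)$ as $x$ and with $w=\tau/h(x)$. Consider the polydisc centered at $P_i(x,\tau)$ with radii
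\begin{equation}\label{eq:poly}
 c\tau^{1/2}\ \text{ in } z\text{ and }\zeta,\qquad c\tau^{1/8}\ \text{ in }v,\qquad c\tau\ \text{ in }w .
\end{equation}
On it, $\Re W\ge\tau/2$, $R_1\le Cc^2\tau$ and $|\ee\circ\pi|\le Cc\tau^{1/8}+C\tau^{\nu/2}$. Since $\nu/2>1/6$, Lemma~\ref{lem:R}(i) shows that $\rho<0$ on the polydisc if $c$ and $\tau_0$ are small. As $\cT$ is connected, all these polydiscs lie in one component of the open set of Lemma~\ref{lem:close}. We define $\Omega$ to be this component.

Let $f\in H^\infty(\Omega)$, and define a continuous function on $\cT$ by
\[
 F(x,\tau)=\sum_i\chi_i(x)f(P_i(x,\tau)).
\]
In the $j$th chart, $P_i(x,\tau)$ and $P_j(x,\tau)$ differ by $O(\tau)$ in $(z,\zeta,v)$ and by $O(\tau^2)$ in $w$. Cauchy's estimates on \eqref{eq:poly} give
\begin{equation}\label{eq:approx}
 |F-f\circ P_j|\le C\tau^{1/2}.
\end{equation}

The set $\cT$ is laminated by the curves on which $\xi$, $v-s$ and $\tau/h$ are constant. Each $f\circ P_j$ is holomorphic on these curves. There is a radius $r_0>0$ with the following property: every $x$ has a chart that contains the leaf discs $|z-z(x')|\le r_0$ through all points $x'$ within distance $r_0$ of $x$. We call such a chart central for $x$, and write $\mathsf M$ for the mean over the boundary circle of a leaf disc. These circles lie in $\cT$ when $\tau$ and $d$ are small enough. Put
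\[
 b=\tau^{1/3}+d,\qquad b'=\tau^{1/48}+d\,\tau^{-1/12}.
\]
Along a leaf, $\tau$ is a constant multiple of $h$, and $d$ is a constant multiple of $y^\nu$. Lemma~\ref{lem:weights} therefore gives
\begin{equation}\label{eq:mean}
 \mathsf Mb\le(1-c)b,\qquad\mathsf Mb'\le(1-c)b'.
\end{equation}

\begin{lemma}\label{lem:limit}
There is a constant $f_0$ such that $F\to f_0$ as $\tau\to0$, uniformly on $\{d\le\tau^{1/12}\}$.
\end{lemma}
\begin{proof}
Let $\lambda$ be either of the numbers of Lemma~\ref{lem:loops}, and put $D(x,\tau)=F(x,\lambda\tau)-F(x,\tau)$.

We first show that $\vartheta=\limsup_{b\to0}|D|$ is zero. Choose points $(x_q,\tau_q)$ with $b\to0$, $|D|\to\vartheta$ and $x_q\to x\in\Lambda$. Let $\Delta$ be the universal covering of the leaf of $\Lambda$ through $x$. For $j\ge0$ and large $q$, each compact part of $\Delta$ lifts along the lamination to the leaf of $\cT$ through $(x_q,\lambda^j\tau_q)$. By \eqref{eq:approx} and Montel's theorem, we can pass to a subsequence along which, for every $j$, the pull-backs of $F$ converge to a holomorphic function $F_j$ on $\Delta$. The functions $F_j$ are uniformly bounded.

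We have $|F_1-F_0|\le\vartheta$, with equality at the base point. Hence $F_1-F_0$ is a constant of modulus $\vartheta$. Along the loop of Lemma~\ref{lem:loops}, the coordinates $\xi$ and $v-s$ return to themselves, and $\tau$ is multiplied by $\lambda$. The corresponding deck transformation of $\Delta$ carries $F_j$ to $F_{j+1}$. Thus $F_j-F_0=j(F_1-F_0)$ for all $j$, which forces $\vartheta=0$.

Next we show that
\begin{equation}\label{eq:rate}
 |D|\le C_0b
\end{equation}
for a large constant $C_0$. Where \eqref{eq:rate} fails, $b$ is small. At such points, \eqref{eq:approx} and \eqref{eq:mean} give
\[
 \mathsf M(|D|-C_0b)\ge|D|-C\tau^{1/2}-(1-c)C_0b\ge(|D|-C_0b)+b .
\]
Suppose that the supremum of $|D|-C_0b$ is positive. Since $\vartheta=0$, the function $b$ is bounded away from zero along a maximizing sequence. This contradicts the last inequality, and \eqref{eq:rate} follows.

Over $\Lambda$ we have $b=\tau^{1/3}$. By \eqref{eq:rate}, the limit $F_\infty(x,\tau)=\lim_jF(x,\lambda_1^j\tau)$ exists for $x\in\Lambda$, is continuous, and satisfies $|F-F_\infty|\le C\tau^{1/3}$. It is invariant under multiplication of $\tau$ by both $\lambda_1$ and $\lambda_2$. These numbers generate a dense subgroup of $\RR_{>0}$, so $F_\infty$ depends only on $x$. By \eqref{eq:approx}, it is holomorphic along the leaves.

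The elementary symmetric functions of $F_\infty$ over the fibers of the branched covering $\Lambda\to M_0$ are continuous and leafwise holomorphic. Each of them is constant on a leaf where its modulus is maximal. That leaf is dense, so each of them is constant. Hence $F_\infty$ takes finitely many values. As $\Lambda$ is connected, $F_\infty$ is a constant $f_0$.

Finally, suppose that $d(x)\le\tau^{1/12}$. Let $x_0\in\Lambda$ have the same coordinates $(z,\xi)$ as $x$. Choose $j=O(|\log\tau|)$ such that $\tau'=\lambda_1^{-j}\tau\asymp\tau^{1/2}$. By \eqref{eq:rate},
\[
 |F(x,\tau)-F(x,\tau')|\le C|\log\tau|\,\tau^{1/12}.
\]
The polydisc \eqref{eq:poly} at $P_i(x_0,\tau')$ has $v$-radius comparable to $\tau^{1/16}$. Hence
\[
 |F(x,\tau')-F(x_0,\tau')|\le C\tau^{1/12-1/16}.
\]
Since $F(x_0,\tau')\to f_0$ uniformly, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
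By Lemmas~\ref{lem:levi} and \ref{lem:close}, $\Omega$ is a pseudoconvex domain with $C^{2,\alpha}$ boundary, strictly pseudoconvex outside $Q$. The set $Q$ lies in the manifold $Z$ of real dimension $2n-3$, so it has surface measure zero.

Let $f\in H^\infty(\Omega)$. We may assume that $f_0=0$ and $|f|\le1$, and we must show that $f=0$. Put
\[
 U(x,\tau)=\max_i\log|f(P_i(x,\tau))|,
\]
where $i$ runs over the charts containing $x$. By Lemma~\ref{lem:limit} and \eqref{eq:approx}, $U\to-\infty$ as $\tau\to0$, uniformly on $\{b'\le1\}$. We claim that there is a constant $C_1\ge1$ such that
\begin{equation}\label{eq:claim}
 \delta U+1-C_1b'\le0\quad\text{on }\cT\qquad\text{for every }\delta>0 .
\end{equation}

Suppose that the left side has a supremum $\vartheta>0$, and take a point $(x,\tau)$ where it is positive. There $b'<1/C_1$ and $U>-1/\delta$. Hence $\tau\ge\tau_\delta$ for some $\tau_\delta>0$ independent of the point. Work in a central chart $j$ for $x$, and write $P_j(x,\tau)=(z_0,\xi_0,v_0,w_0)$. For any chart $i$ containing $x$, write $P_i(x,\tau)=(z_1,\zeta_1,v_1,w_1)$ in the chart $j$.

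Put $v_*(\xi)=v_0+s(z_1,\xi)-s(z_0,\xi_0)$, and consider the points
\begin{equation}\label{eq:real}
 \bigl(z_1,\ \xi,\ v_*(\xi)+p,\ w\bigr),\qquad
 |\xi-\xi_0|<c\tau^{1/2},\quad |p|<c\tau^{1/8},\quad |w-w_0|<\tau^{3/2},
\end{equation}
with $\xi,w\in\RR$ and $p\in\RR^m$. Each has the form $P_j(x',\tau')$, where $(x',\tau')\in\cT$ and $b'(x',\tau')\le b'(x,\tau)+C\tau^{1/24}$. Apply the submean inequality on the leaf disc through $(x',\tau')$. By \eqref{eq:mean} and the definition of $\vartheta$, we have $\delta\log|f|\le-\theta$ at all the points \eqref{eq:real}, where
\[
 \theta=1-\vartheta-(1-c)C_1\bigl(b'(x,\tau)+C\tau^{1/24}\bigr)\le1 .
\]

We now use Lemma~\ref{lem:two} twice inside the polydisc \eqref{eq:poly}. First use it in $v$. Since $|v_1-v_*(\xi)|\le C\tau^{1/6}$ and $1/6-1/8=1/24$, we get
\[
 \delta\log|f(z_1,\xi,v_1,w)|\le-\theta+C\tau^{1/24}
\]
for all real $\xi,w$ as in \eqref{eq:real}. Then use it in $(\zeta,w)$, where $|\zeta_1-\xi_0|\le C\tau$ and $|w_1-w_0|\le C\tau^2$. This gives the same bound, with a larger $C$, at $P_i(x,\tau)$. Taking the maximum over $i$, we obtain at $(x,\tau)$
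\[
 \delta U+1-C_1b'\le\vartheta-cC_1b'+CC_1\tau^{1/24}.
\]
Here $c,C$ are independent of $\delta$ and $C_1$. Moreover, $\tau^{1/24}\le(b')^2\le b'/C_1$. For large $C_1$, the right side is therefore at most $\vartheta-b'\le\vartheta-\tau_\delta^{1/48}$. This contradicts the definition of $\vartheta$ and proves \eqref{eq:claim}.

Letting $\delta\to0$ in \eqref{eq:claim}, we find that $f\circ P_j=0$ wherever $C_1b'<1$. Fix a polydisc \eqref{eq:poly} centered at $P_j(x,\tau)$, with $x\in\Lambda$ and $\tau$ small. Near its center, $f$ vanishes whenever $\zeta$, $v-s(z,\zeta)$ and $w$ are real. Apply the identity theorem first in $(v,w)$ and then in $(z,\zeta)$. It follows that $f=0$ on the polydisc, and hence on $\Omega$.
\end{proof}

\section{Examples}

Let $\Omega$ be the domain of Theorem~\ref{thm:main}, and let $p$ be a strictly pseudoconvex boundary point. The Levi polynomial gives a holomorphic function $q$ on a ball $B$ about $p$ such that $q(p)=0$ and $\Re q>0$ on $(B\cap\overline\Omega)\setminus\{p\}$.

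\begin{example}[Local and global invariants]
The function $e^{-q}$ is a local peak function at $p$. Thus almost every boundary point of $\Omega$ is a local peak point, while none is a peak point for $\mathcal O(\Omega)\cap C(\overline\Omega)$. Likewise, $\Omega$ is hyperconvex by \cite{OS1}, while its Carathéodory pseudodistance vanishes identically. In particular, $\Omega$ is not biholomorphic to a relatively compact domain in any Stein manifold.
\end{example}

\begin{example}[A smooth form without a bounded primitive]
Take $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ near $p$. The form $g=(\log q)\,\bar\partial\chi$ is smooth and $\bar\partial$-closed in a neighborhood of $\overline\Omega$. Suppose that $\bar\partial u=g$ on $\Omega$ with $u$ bounded. Then $\exp(\chi\log q-u)$ is a bounded holomorphic function on $\Omega$ that has no zeros and tends to $0$ at $p$. This contradicts Theorem~\ref{thm:main}. Hence $\bar\partial u=g$ has no bounded solution.
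\end{example}

\end{document}
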